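\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gap}{\par\vspace{.1in}\noindent}
\begin{document}
\title{The problem of Saks without derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The upper five-point Laplacian of a subharmonic function in the plane is
non-negative wherever the function is finite. This removes all
differentiability assumptions from Eremenko's solution of Problem 184 of
the Scottish Book. We find all averaging measures in the plane with the
same property, and all sets of rays which can replace the axes in
Eremenko's theorem. Both results extend to higher dimensions.

2020 MSC 31A05, 31B05. Keywords: subharmonic functions, generalized
Laplacian.
\end{abstract}

In 1940 Saks asked the following question \cite[Problem 184]{S}.
\gap
{\em If the derivatives $u_{xx}$ and $u_{yy}$ of a subharmonic function
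exist at every point, must their sum be non-negative?}
\gap
Eremenko \cite{E} showed that it must, and that it is enough for the two
derivatives to exist at the point in question. We prove that no
derivatives are needed: {\em every function $u$ subharmonic near the
origin of the complex plane, with $u(0)>-\infty$, satisfies}
\begin{equation}\label{five}
\limsup_{r\to0}\Delta_ru\geq0,\quad\mbox{where}\quad
\Delta_ru=\frac{u(r)+u(ir)+u(-r)+u(-ir)-4u(0)}{r^2}.
\end{equation}
Under the assumptions of \cite{E}, $\Delta_ru\to u_{xx}(0)+u_{yy}(0)$,
so this contains Eremenko's theorem.

Inequality (\ref{five}) depends on the choice of the difference operator.
It fails if the square is replaced by an equilateral triangle, and also
if the horizontal and vertical steps have any fixed ratio other than $1$.
Our main result, Theorem 1, is a necessary and sufficient condition for a
general average to have this property, for every exponent and in every
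dimension. Theorem 2 reduces the condition to one inequality for measures
on a circle. Theorem 3 returns to derivatives, and tells exactly along
which rays they have to exist.

For averages over spheres and balls, such upper limits are the classical
operators of Blaschke and Privalov, see \cite{Sa}; their non-negativity is
just the mean value inequality. For regular polygons, our result is a
local counterpart of the case $\rho=1/2$ of the $\cos\pi\rho$ theorem
\cite[Chapter 6]{H}. The use of convolution inequalities comes from that
theory \cite{Es,DS}, and the weights in the Lemma below are modelled on
P\'olya peaks.

\vspace{.1in}
Let $n\geq2$, and let $SH_0$ be the class of functions subharmonic near
$0\in\R^n$ and finite at $0$. Let $\nu\neq\delta_0$ be a Borel probability
measure with compact support in $\R^n$. When $n=2$ nothing else is
required. When $n\geq3$ we assume throughout that the Newtonian potential
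of $\nu$ is bounded near $0$; this holds if $0$ is not in the support, or
if $\nu$ has bounded density near $0$. Put
$$L_ru(a)=\int u(a+rx)\,d\nu(x)-u(a),\qquad L_ru=L_ru(0).$$
For $\omega$ in the unit sphere $S$, consider the fundamental solution
$$\Phi_\omega(x)=\log|x-\omega|\quad(n=2),\qquad
\Phi_\omega(x)=1-|x-\omega|^{2-n}\quad(n\geq3),$$
and set
$$k(\rho,\omega)=\int_0^\infty L_r\Phi_\omega\,\frac{dr}{r^{1+\rho}}.$$
\gap
{\bf Theorem 1.}
{\em For every $p>0$ the following are equivalent.

{\rm(a)} $\displaystyle\limsup_{r\to0}r^{-p}L_ru\geq0$ for every
$u\in SH_0$.

{\rm(b)} For every $u\in SH_0$ and all sufficiently small $R>0$,
$$\limsup_{\delta\to0}\int_\delta^RL_ru\,\frac{dr}{r^{1+p}}>-\infty.$$

{\rm(c)} $\int H\,d\nu=0$ for all homogeneous harmonic polynomials $H$
with $1\leq\deg H\leq p$, and
$$\inf_{\omega\in S}k(\rho,\omega)>0\quad\mbox{for every}\quad
\rho\in(0,p).$$
}

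We call the first part of (c) the moment condition. It ensures that
$k(\rho,\omega)$ is well defined in $[-\infty,\infty)$ for $0<\rho\leq p$,
see (\ref{K}) below.

The kernel $L_r\Phi_\omega$ changes sign in general, and nothing is known
in advance about the order of $u$ at $0$. The following lemma handles
both difficulties. We put $\ell(t)=1+|t|$ if $n=2$, and $\ell(t)=1$ if
$n\geq3$. A positive measure $\mu$ on $[0,\infty)\times S$ is called
admissible if $\int\ell(y)\,d\mu(y,\omega)<\infty$.
\gap
{\bf Lemma.}
{\em Let $0<p<q$. Let $P$ be a Borel function on $\R\times S$ such that,
with some positive constants $C$ and $\tau_0$,
\begin{equation}\label{P1}
|P(\tau,\omega)|\leq C\min\{e^{q\tau},\ell(\tau)\},\qquad
P(\tau,\omega)\geq1/2\quad\mbox{for}\quad\tau\geq\tau_0,
\end{equation}
and suppose that
\begin{equation}\label{P2}
\inf_\omega\int_\R P(\tau,\omega)e^{-\rho\tau}d\tau>0\quad
\mbox{for every}\quad\rho\in(0,p).
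\end{equation}
For an admissible $\mu$, put
$$f(t)=\int P(y-t,\omega)\,d\mu(y,\omega),\qquad
G(T)=\int_{-\infty}^Tf(t)e^{pt}dt.$$
Then $\limsup_{T\to+\infty}G(T)\geq0$.}
\gap
{\em Proof.} Since $\ell(y-t)\leq\ell(y)\ell(t)$, we have
$f=O(\ell)$. So $G$ is continuous, and $G(T)=O(\ell(T)e^{pT})$ as
$T\to-\infty$. Suppose that $\limsup_{T\to+\infty}G(T)<0$. Then $G$ is
bounded from above. Put
$$I(\sigma)=\int e^{\sigma y}d\mu,\qquad
s=\sup\{\sigma\in[0,p):I(\sigma)<\infty\}.$$

We claim that $s=p$. Assume that $s<p$. For small $\delta>0$,
$$c:=\inf_\omega\int_\R\left(P^+(\tau,\omega)e^{-\delta|\tau|}
-P^-(\tau,\omega)e^{\delta|\tau|}\right)e^{-s\tau}d\tau>0.$$
If $s>0$, this follows from (\ref{P2}), because by (\ref{P1}) the integral
converges as $\delta\to0$, uniformly in $\omega$, to its value at
$\delta=0$. If $s=0$, then by (\ref{P1}) the contribution of $P^+$ tends
uniformly to $+\infty$, while that of $P^-$ stays bounded. Fix such a
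$\delta$ with $s+\delta<p$, and with $\delta<s$ if $s>0$. For $N>0$ let
$$W_N(t)=\exp\left(st+\delta(N-|t-N|)\right).$$
The ratio $W_N(y-\tau)/W_N(y)$ lies between $e^{-s\tau-\delta|\tau|}$ and
$e^{-s\tau+\delta|\tau|}$. Therefore
\begin{equation}\label{W}
c\int W_N(y)\,d\mu\leq\int\!\!\int_\R P(\tau,\omega)W_N(y-\tau)\,d\tau\,d\mu
=\int_\R f(t)W_N(t)\,dt.
\end{equation}
The double integral converges absolutely. For $s>0$ this is because
$W_N(t)\leq e^{2\delta N}e^{(s-\delta)t}$ and $I(s-\delta)<\infty$, and for
$s=0$ because $W_N(t)\leq e^{2\delta N}e^{-\delta|t|}$ and $\mu$ is
admissible.

We have $W_N(t)=e^{(s+\delta)t}$ for $t\leq N$, so
$\int_{-\infty}^0fW_N\,dt$ does not depend on $N$. On $[0,\infty)$ the
positive function $W_N(t)e^{-pt}$ decreases from the value $1$, so the
second mean value theorem gives
$\int_0^\infty fW_N\,dt\leq\sup G-G(0)$. Letting $N\to\infty$ in
(\ref{W}), we obtain $I(s+\delta)<\infty$, contrary to the definition of
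$s$. The claim is proved.

Now for every $\rho\in(0,p)$, Fubini's theorem and (\ref{P2}) give
\begin{align*}
0&\leq\int e^{\rho y}\int_\R P(\tau,\omega)e^{-\rho\tau}d\tau\,d\mu
=\int_\R f(t)e^{\rho t}dt\\
&=(p-\rho)\int_\R G(T)e^{-(p-\rho)T}dT.
\end{align*}
As $\rho\to p$, the upper limit of the last expression is at most
$\limsup_{T\to+\infty}G(T)$, which is negative. This contradiction proves
the Lemma.
\gap
{\em Proof of Theorem 1.} Clearly (b) implies (a), and (a) applied to
$\pm H$ gives the moment condition. So we assume the moment condition
from now on. After a dilation, $\nu$ is supported in $|x|\leq1/2$. Let $q$
be the least integer greater than $p$. By Taylor's formula,
$L_rh=O(r^q)$, $0<r\leq1$, for every $h$ harmonic in the unit ball, and
this is uniform for $h=\Phi_\omega$. Thus the kernel
$K(\tau,\omega)=L_{e^\tau}\Phi_\omega$ satisfies
\begin{equation}\label{K}
|K(\tau,\omega)|\leq Ce^{q\tau}\quad(\tau\leq0),\qquad
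K(\tau,\omega)\leq\ell(\tau)\quad(\tau\in\R),
\end{equation}
and $k(\rho,\omega)=\int_\R K(\tau,\omega)e^{-\rho\tau}d\tau$.

For an admissible $\mu$ put
$$u_\mu(x)=\int\Phi_\omega(e^yx)\,d\mu(y,\omega).$$
Up to a finite additive constant, this is the subharmonic potential of
the image of $e^{(2-n)y}\mu$ under the map
$(y,\omega)\mapsto e^{-y}\omega$. So $u_\mu$ is subharmonic in $\R^n$,
$u_\mu(0)=0$, and
$$F(t):=L_{e^{-t}}u_\mu=\int K(y-t,\omega)\,d\mu(y,\omega)\leq C\ell(t).$$
Here and below, integrals involving $K$ may equal $-\infty$. Their
positive parts converge, which justifies changes of the order of
integration. Conversely, if $u\in SH_0$ is subharmonic near the closed
unit ball, then the Riesz decomposition gives $u=u_\mu+h$ with $h$
harmonic in the open ball. The measure $\mu$ is admissible because
$u(0)$ is finite.

If $k(\rho,\omega)<0$ for some $\rho\in(0,p)$ and $\omega\in S$, take
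$\mu=e^{-\rho y}dy\times\delta_\omega$. Then
$$e^{pt}F(t)=e^{(p-\rho)t}\int_{-t}^\infty K(\tau,\omega)e^{-\rho\tau}d\tau
\to-\infty,\quad t\to+\infty,$$
so (a), (b) and (c) all fail. Hence we may assume that $k\geq0$ on
$(0,p)\times S$. Together with (\ref{K}) this gives
\begin{equation}\label{L1}
\sup_\omega\int_\R|K(\tau,\omega)|e^{-\rho\tau}d\tau<\infty,\quad0<\rho<p.
\end{equation}

Set $P(\tau,\omega)=\int_0^1K(\tau-v,\omega)\,dv$, so that
\begin{equation}\label{Pk}
\int_\R P(\tau,\omega)e^{-\rho\tau}d\tau
=\frac{1-e^{-\rho}}{\rho}\,k(\rho,\omega).
\end{equation}
Let us verify (\ref{P1}). If $n\geq3$, then
$$K(\tau,\omega)=1-e^{(2-n)\tau}\int|x-e^{-\tau}\omega|^{2-n}d\nu(x)\to1,
\quad\tau\to+\infty,$$
uniformly in $\omega$, by our assumption on $\nu$. If $n=2$, then
$$P(\tau,\omega)\geq\int\phi(e^\tau|x|)\,d\nu(x),\quad\mbox{where}\quad
\phi(a)=\int_0^1\log|1-ae^{-v}|\,dv.$$
The function $\phi$ is bounded from below on $[0,\infty)$ and tends to
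$+\infty$, so $P\to+\infty$ uniformly in $\omega$ by Fatou's lemma. This
proves the second part of (\ref{P1}). The first part follows from the
second, (\ref{K}), and, for $0\leq\tau\leq\tau_0$, from (\ref{L1}).

{\em Proof that {\rm(c)} implies {\rm(b)}.} After rescaling, $R=1$ and
$u=u_\mu+h$ as above. The contribution of $h$ to the integral in (b) is
bounded. So if (b) fails, then
$G_0(T):=\int_{-\infty}^TF(t)e^{pt}dt\to-\infty$ as $T\to+\infty$. In the
notation of the Lemma, $f(t)=\int_0^1F(t+v)\,dv$, and thus
$$G(T)=\int_0^1e^{-pv}G_0(T+v)\,dv\to-\infty.$$
This contradicts the Lemma, since (\ref{P2}) holds by (c) and (\ref{Pk}).

{\em Proof that {\rm(a)} implies {\rm(c)}.} Suppose that
$k(\rho,\omega_j)\to0$ for some $\rho\in(0,p)$ and $\omega_j\in S$. By
(\ref{L1}), after passing to a subsequence, the signed measures
$K(\tau,\omega_j)\,d\tau$ converge to a locally finite signed measure
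$\kappa$, when tested on continuous functions with compact support. The
bound (\ref{L1}) holds for $|\kappa|$ as well, and
$d|\kappa|\leq Ce^{q\tau}d\tau$ on $(-\infty,0)$. Using (\ref{L1}) with
exponents on both sides of $s$ to control the tails, we get
$$k(s,\omega_j)\to k_\infty(s):=\int_\R e^{-s\tau}d\kappa(\tau),\quad0<s<p.$$
The function $k_\infty$ is real analytic and non-negative on $(0,p)$, and
$k_\infty(\rho)=0$. It is not identically zero, because (\ref{P1}) and
(\ref{Pk}) show that $k(s,\omega)\to+\infty$ as $s\to0$, uniformly in
$\omega$. Choose $\sigma\in(\rho,p)$ with $k_\infty(\sigma)>0$, and put
$g(y)=(e^{-\rho y}-e^{-\sigma y})^+$. This function vanishes exactly for
$y\leq0$, so
$$\int_\R g(t+\tau)\,d\kappa(\tau)=-k_\infty(\sigma)e^{-\sigma t}+O(e^{-qt}),
\quad t\to+\infty.$$
Write $g=\sum_{m\geq1}g_m$, where the $g_m\geq0$ are continuous with
compact support, and let
$$D_{m,j}(t)=\int_\R g_m(t+\tau)K(\tau,\omega_j)\,d\tau
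-\int_\R g_m(t+\tau)\,d\kappa(\tau).$$
For fixed $m$, these functions tend to zero locally uniformly as
$j\to\infty$, and they are $O(e^{-qt})$ as $t\to+\infty$, uniformly in $j$.
Since $q>p$, there is $j(m)$ such that
$|D_{m,j(m)}(t)|\leq2^{-m}e^{-pt}$ for all $t\geq0$. The measure
$$\mu=\sum_mg_m(y)\,dy\times\delta_{\omega_{j(m)}}$$
is admissible, and for this measure
$F(t)=-k_\infty(\sigma)e^{-\sigma t}+O(e^{-pt})$. Thus
$r^{-p}L_ru_\mu\to-\infty$, and (a) fails. Theorem 1 is proved.
\gap
{\em Corollary 1.} The following statement is true if and only if $\nu$
satisfies (c) with $p=2$: an upper semicontinuous function
$u\not\equiv-\infty$ from a domain to $[-\infty,\infty)$ is subharmonic
exactly when
$$\limsup_{r\to0}r^{-2}L_ru(a)\geq0\quad\mbox{at every point $a$ with}
\quad u(a)>-\infty.$$

{\em Proof.} In view of Theorem 1, we only need the classical argument
that under the moment condition this inequality implies subharmonicity.
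If $u$ is not subharmonic, there are a ball, a function $h$ harmonic in
it, and $\epsilon>0$, such that $u-h+\epsilon|x|^2$ has a finite maximum at
an interior point $a$. Then
$L_ru(a)\leq-\epsilon r^2\int|x|^2d\nu+O(r^3)$, so the inequality fails
at $a$.
\gap
{\em Corollary 2.} Let $n=2$ and $N\geq1$. The inequality
$$\limsup_{r\to0}r^{-p}\left(\sum_{j=1}^Nu(re^{2\pi ij/N})-Nu(0)\right)\geq0$$
holds for all $u\in SH_0$ if and only if $p\leq N/2$. In particular,
(\ref{five}) holds. Moreover, let $\epsilon(r)$ be a positive increasing
function on $(0,1]$. A function $u\in SH_0$ with
$\Delta_ru\leq-\epsilon(r)$ for all small $r$ exists if and only if
\begin{equation}\label{dini}
\int_0^1\epsilon(r)\,\frac{dr}{r}<\infty.
\end{equation}

{\em Proof.} We use the standard formula, with the principal branch of the
power,
\begin{equation}\label{mellin}
\int_0^\infty\log|1-rz|\,\frac{dr}{r^{1+\rho}}
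=\frac{\pi\,\mathrm{Re}\,(-z)^\rho}{\rho\sin\pi\rho},\quad0<\rho<1.
\end{equation}
For the uniform measure on the $N$-th roots of unity the moment condition
means that $p<N$, and $L_r\Phi_\omega=N^{-1}\log|\omega^N-r^N|$. Hence
$$\min_\omega k(\rho,\omega)=k(\rho,1)=\frac{\pi}{N\rho}\cot\frac{\pi\rho}{N},
\quad0<\rho<N,$$
and (c) holds exactly when $p\leq N/2$. Statement (b) with $N=4$, $p=2$
shows that (\ref{dini}) is necessary.

For the converse, let $a>0$, put
$$v_a(\zeta)=\mathrm{Im}\left(\zeta-\frac{a^2}{\zeta+ia}\right)-a,\quad
\mathrm{Im}\,\zeta\geq0,$$
and extend by $v_a(\overline{\zeta})=v_a(\zeta)$. Since
$a^2/|\zeta+ia|^2\leq1$ in the upper half-plane, the upward normal
derivative on the real line is non-negative. So $v_a$ is subharmonic in
the plane, and $|v_a(\zeta)|\leq2|\zeta|$. For real $\xi$ we have
$v_a(\xi)=-a\xi^2/(\xi^2+a^2)\leq0$, and this is at most $-4|\xi|/17$ when
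$a/4\leq|\xi|\leq a$. If (\ref{dini}) holds, the series
$$u(z)=2\sum_{j\geq0}\epsilon(2^{-j})\,v_{4^{-j}}(z^2)$$
converges locally uniformly to a subharmonic function, and
$\Delta_ru\leq-\epsilon(2^{-j})\leq-\epsilon(r)$ for
$2^{-j-1}\leq r\leq2^{-j}$. This proves Corollary 2.

\vspace{.1in}
The case $N=2$ contains the Corollary in \cite{E}. The case $N=3$ shows
that the analogue of (\ref{five}) for a triangle is false. For general
measures on a circle the criterion takes the following form.
\gap
{\bf Theorem 2.}
{\em Let $\nu$ be a probability measure on the unit circle. Then
$\limsup_{r\to0}r^{-2}L_ru\geq0$ for all $u\in SH_0$ if and only if
$\int z\,d\nu=\int z^2d\nu=0$ and
\begin{equation}\label{circle}
\int_{(-\pi,\pi]}\theta\sin2\theta\,d\nu(e^{i(\alpha+\theta)})\leq0\quad
\mbox{for every real }\alpha.
\end{equation}
Condition {\rm(\ref{circle})} is automatic if $\nu$ is invariant under
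$z\mapsto-z$.}
\gap
{\em Proof.} For any measure in the plane satisfying the moment condition
with $p=2$, (\ref{mellin}) gives
\begin{equation}\label{plane}
k(\rho,\omega)=\frac{\pi}{\rho\sin\pi\rho}
\int\mathrm{Re}\,(-z/\omega)^\rho\,d\nu(z)
\end{equation}
for $0<\rho<1$, all integrals being absolutely convergent. By (\ref{K}),
$k$ is analytic in $\rho$ on $(0,3)$, so (\ref{plane}) holds there, with a
limit taken at the integers.

On the circle, write $z=-\omega e^{i\theta}$, $-\pi<\theta\leq\pi$. Then
$k(2,\omega)=-\frac12\int\theta\sin2\theta\,d\nu$, so (\ref{circle}) says
that $k(2,\omega)\geq0$ for all $\omega$. By continuity in $\rho$, this
follows from (c).

Conversely, the Fourier series of $\cos\rho\theta$ on $[-\pi,\pi]$ gives
$$k(\rho,\omega)=\frac1{\rho^2}-2\sum_{m\geq3}\frac{c_m}{m^2-\rho^2},\qquad
c_m=(-1)^m\int\cos m\theta\,d\nu\in[-1,1].$$
Put $s=\rho^2\in(0,4)$. Eliminating $c_3$, we obtain
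$$s\,k(\rho,\omega)-\frac{5s}{9-s}\,k(2,\omega)
=\frac{4-s}{9-s}\left(\frac94
-2\sum_{m\geq4}\frac{c_m\,s\,(m^2-9)}{(m^2-s)(m^2-4)}\right).$$
Since $s/(m^2-s)\leq4/(m^2-4)$, the quantity subtracted from $9/4$ is at
most
$$8\sum_{m\geq4}\left(\frac1{m^2-4}-\frac5{(m^2-4)^2}\right)
<8\left(\frac{77}{240}-\frac5{144}-\frac5{441}\right)<\frac{11}5.$$
So (\ref{circle}) implies $s\,k(\rho,\omega)\geq(4-s)/(20(9-s))$, and (c)
holds.

Finally, if $\nu$ is symmetric, pair $\theta\in(0,\pi]$ with $\theta-\pi$
in (\ref{circle}). The integrand becomes $(2\theta-\pi)\sin2\theta\leq0$.
Theorem 2 is proved.

\vspace{.1in}
When derivatives do exist, fewer directions are needed. Write points of
$\R^n$, $n\geq2$, as $x=(z,w)$ with $z\in\mathbb{C}$, $w\in\R^{n-2}$, and
let $E_\theta=\{(re^{i\theta},w):r\geq0,\ w\in\R^{n-2}\}$. This is a ray if
$n=2$, and half of a hyperplane in general.
\gap
{\bf Theorem 3.}
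{\em For a non-empty set $\Theta$ of angles modulo $2\pi$, the following
are equivalent.

{\rm(i)} Whenever $u\in SH_0$ and a polynomial $Q$ of degree at most $2$
satisfy $u(0)=Q(0)$ and, for each $\theta\in\Theta$,
$$u(x)=Q(x)+o(|x|^2),\quad x\to0,\quad x\in E_\theta,$$
we have $\Delta Q\geq0$.

{\rm(ii)} $\Theta$ contains angles $\theta_1<\theta_2<\theta_3$ with
$\theta_2-\theta_1\leq\pi/2$ and $\theta_3-\theta_2\leq\pi/2$.}
\gap
Thus one of the four half-axes can be omitted in Eremenko's theorem, and
the theorem holds in $\R^n$ with two perpendicular hyperplanes in place of
the axes.
\gap
{\em Proof.} In a sector $z=re^{i\theta}$, $0<\theta<\gamma\leq2\pi$,
consider the harmonic functions
$\psi_\gamma=r^{\pi/\gamma}\sin(\pi\theta/\gamma)$ and
$$B_\gamma=\begin{cases}
-r^2\cos(2\theta-\gamma)/\cos\gamma,&\cos\gamma\neq0,\\
(2/\gamma)\,r^2\left(\log r\,\sin2\theta+(\theta-\gamma/2)\cos2\theta\right),
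&\cos\gamma=0.\end{cases}$$
On both sides of the sector, $\psi_\gamma=0$ and $B_\gamma=-r^2$. We use
the same notation for rotated sectors, and regard these functions as
independent of $w$.

Assume (ii), and suppose that $\Delta Q<0$. As in \cite{E}, we begin by
adding a harmonic polynomial and using harmonic majorants in sectors.
After this addition and multiplication by a positive constant,
$Q=-|z|^2$. For $0<\epsilon<1/n$, the function
$$v=u-\epsilon\left(|w|^2-(n-2)|z|^2/2\right)$$
is subharmonic. For some $R>0$ it satisfies
$$v(x)<-b|z|^2,\quad b=1-n\epsilon/2,\quad\mbox{for}\quad0<|x|\leq R,\quad
x\in E_{\theta_1}\cup E_{\theta_2}\cup E_{\theta_3}.$$
Take one of the two closed wedges $\theta_j\leq\arg z\leq\theta_{j+1}$, and
let $\gamma\leq\pi/2$ be its opening. The set of points of this wedge where
$|x|=R$ and $v\geq bB_\gamma$ is compact, and $\psi_\gamma>0$ on it. So for
large $A$ the maximum principle gives
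$$v\leq bB_\gamma+A\psi_\gamma\quad\mbox{in the wedge, for}\quad|x|\leq R.$$
If $\gamma<\pi/2$, then $B_\gamma\leq-r^2$ and $\psi_\gamma=o(r^2)$. If
$\gamma=\pi/2$, then
$B_\gamma\leq-r^2+(C+(4/\pi)\log r)\psi_\gamma$ with an absolute constant
$C$. In either case $v\leq-(b-\epsilon)|z|^2$ in the wedge near the origin.

Choose $\eta>0$, depending only on the angles, so that the ball of radius
$\eta r$ centered at $x_r=(re^{i\theta_2},0)$ lies in the union of the two
wedges. The mean value inequality on its boundary gives
$$-r^2+o(r^2)\leq v(x_r)\leq-(b-\epsilon)(1+2\eta^2/n)\,r^2,\quad r\to0.$$
This is impossible when $\epsilon$ is small, so (i) holds.

If (ii) fails, then $\Theta$ is finite. Its rays divide the $z$-plane into
sectors, and each ray borders a sector of opening greater than $\pi/2$.
Put $u=B_\gamma+\psi_\gamma$ in the sectors of opening $\gamma>\pi/2$, and
$u=B_\gamma$ in the others. Then $u$ is continuous and equals $-|z|^2$ on
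the rays. We have $|\nabla B_\gamma|=O(r\log(1/r))$, while the inner normal
derivative of $\psi_\gamma$ is $(\pi/\gamma)r^{\pi/\gamma-1}$, with
$\pi/\gamma-1<1$ in the wide sectors. So on each ray the sum of the two
inner normal derivatives of $u$ is positive near $0$. Hence $u$ is
subharmonic in a punctured disk, and, being continuous, in the whole disk.
As a function of $(z,w)$ it violates (i) with $Q=-|z|^2$. Theorem 3 is
proved.
\gap
{\em Remark 1.} The two steps in (\ref{five}) must be equal. The five-point
Laplacian with steps $r$ and $\lambda r$, $\lambda>1$, corresponds to
masses proportional to $1$ at $\pm1$ and to $\lambda^{-2}$ at
$\pm i\lambda$. By (\ref{plane}), for $0<\rho<2$ the sign of $k(\rho,1)$ is
that of $\cos(\pi\rho/2)+\lambda^{\rho-2}$. This is negative for $\rho$
slightly less than $2$, so (a) fails for $p=2$.
\gap
{\em Remark 2.} If $n\geq3$ and $\nu$ has an atom at $x\neq0$, then
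$k(\rho,x/|x|)=-\infty$, and (a) fails for every $p$. This agrees with the
observation in \cite{E} that the coordinate axes do not suffice when
$n\geq3$. Here is an explicit example in which, as in the question of
Saks, the derivatives exist everywhere. In $\R^3$ let $u(0)=0$ and
$$u(x)=|x|^2h(x/|x|),\qquad
h(\omega)=\frac34\log\frac1\delta+\sum_{j=1}^3\log(1+\delta-\omega_j^2).$$
Each of the six functions $d=\sqrt{1+\delta}\pm\omega_j$ satisfies
$\Delta_S\log d=\delta/d^2-1$, where $\Delta_S$ is the spherical Laplacian.
At every point at most one of them is less than $1/4$, and
$\delta/d^2+6\log d\geq3\log\delta-1$. So for small $\delta>0$,
$$\Delta u=\Delta_Sh+6h\geq\frac32\log\frac1\delta-C>0,\quad x\neq0.$$
Thus $u$ is continuous, subharmonic, and real analytic outside the origin,
while $u_{x_jx_j}(0)=\frac12\log\delta+4\log(1+\delta)<0$ for $j=1,2,3$.

\end{document}
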